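\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks

\begin{document}

\title{Optimal contraction rates for Bayesian phylogenetic tree reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the posterior distribution of a phylogenetic tree contracts when both the number $n$ of leaves and the number $k$ of sites may grow.
For the Kingman coalescent prior, and for the uniform prior with exponential branch lengths, the rate in Hellinger distance is $\sqrt{n/k}$ for prior-almost every sequence of data-generating trees.
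There is no logarithmic factor and no restriction on how $n$ and $k$ are related.
A matching lower bound holds for all estimators, so these posteriors are consistent if and only if $k/n\to\infty$.
Earlier guarantees required $\log k$ to be at least of order $n^2$.
For arbitrary priors and trees, a prior mass condition alone gives the rate $\sqrt{n\log(nk)/k}$.
We also show that polynomially many sites suffice for the two posteriors to recover the topology and the branch lengths.
\end{abstract}

\section{Introduction}

Bayesian phylogenetics places a prior on the genealogical tree of $n$ sampled sequences and conditions on the alleles seen at $k$ sites.
Data sets can be large in both directions, so a useful guarantee should describe how the accuracy of the posterior depends on $n$ as well as on $k$.

\citet{steel2013} proved that the posterior identifies the topology when $n$ is fixed.
\citet[Theorem 2]{kkk} obtained a contraction theorem for the topology and branch lengths together, under an entropy condition, a remaining mass condition and a prior mass condition.
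They applied it to the Kingman coalescent prior, and to the uniform prior on unrooted topologies with exponential branch lengths.
In both cases their Hellinger rate is $(\log k)^{3/4+\beta/2}/\sqrt{k}$ for any $\beta>1$, provided that $\log k\geq n^2/C^2$.
Their simulations suggest that far fewer sites should be enough.

Outside the Bayesian setting, polynomially many sites are known to determine the topology when branch lengths are controlled \citep{essw}.
Rates are also available for penalized and for local maximum likelihood under bounds on branch lengths \citep{dinh,clancy}.
Closest to our loss function is the work of \citet{choo} on latent tree Ising models, which have two symmetric states.
With no assumption on the branches, they show that the law of a site can be learned to total variation error $\eps$ from $O(\eps^{-2}n\log(n/\eps))$ sites, and that order $\eps^{-2}n\log n$ sites are needed in the worst case.

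Our main result is that both posteriors contract faster than this worst-case rate, at the parametric rate
\[
\sqrt{n/k},
\]
simultaneously for all $n$ and $k$, for almost every infinite tree drawn from the prior (Corollaries \ref{cor:K} and \ref{cor:U}).
No estimator does better (Theorem \ref{thm:lower}).
The assumptions on the mutation model are those of \citet{kkk}.
We also give a general contraction theorem which needs only a prior mass condition (Theorem \ref{thm:all}).
It applies to every individual tree, at the price of a logarithmic factor.

That factor has two sources: there are $e^{\Theta(n\log n)}$ topologies, and each branch length must be located on a fine grid.
We show that half of the sites suffice to narrow both choices down to $e^{O(n)}$ candidates.
As one walks around the tree, each leaf is typically among the few sequences which resemble the previous leaf, and each branch length is determined by a few short pairwise distances.
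The other half of the sites then selects a good candidate.
Several ingredients are classical.
We pass from an estimator to the posterior as in \citet{doob}, count candidates as in minimum complexity estimation \citep{barroncover}, and use likelihood ratio bounds in the style of \citet{wongshen}, \citet{ggv} and \citet{walker}.
On the phylogenetic side we use circular orderings \citep{semplesteel}, triplet covers \citep{dress}, short quartets \citep{essw} and log-determinant distances \citep{steel1994}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:results} states three general contraction theorems.
Section \ref{sec:examples} treats the two priors and the lower bound, and Section \ref{sec:discussion} describes what remains open.
The proofs are in Sections \ref{sec:proofs} and \ref{sec:technical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posterior contraction}

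Let $\{p_\theta\}$ be a family of probability mass functions on a finite set.
We use the Hellinger distance $d$ and the R\'enyi divergence $\chi$ of order two:
\[
d(\theta,\theta')^2:=\frac12\sum(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2=1-\sum\sqrt{p_\theta p_{\theta'}},
\qquad
\chi(\theta,\theta'):=\log\sum p_\theta^2/p_{\theta'}.
\]
Let $\bfX_1,\dots,\bfX_k$ be independent draws from $p_{\theta_0}$, with law $\bbP_0$ and expectation $\bbE_0$, and put $L_\theta:=\prod_{j}p_\theta(\bfX_j)/p_{\theta_0}(\bfX_j)$.
For a prior $\Pi$, the expected posterior mass outside a ball around the truth is
\[
R_k(\theta_0,\eps):=\bbE_0\,\Pi\big(d(\theta,\theta_0)>\eps\mid\bfX_1,\dots,\bfX_k\big).
\]
It vanishes when $\eps\geq1$.
The posterior is \emph{consistent} if $R_k(\theta_0,\eps)\to0$ for every $\eps>0$, and it \emph{contracts at rate} $\eps_k$ if $R_k(\theta_0,M_k\eps_k)\to0$ whenever $M_k\to\infty$.
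The model, prior and truth may all depend on $k$.
We write $\bbP$ for the joint law under which $\theta_0\sim\Pi$ and the data are then drawn from $\bbP_0$.

\begin{lem}\label{lem:LR}
Let $u>0$, and let $S$ be a set of parameters with $\Pi(S)>0$.
\begin{enumerate}[(a)]
\item If $\chi(\theta_0,\cdot)\leq\zeta^2$ on $S$, then $\bbP_0\big(\int L_\theta\,\rmd\Pi<\Pi(S)e^{-k\zeta^2-u}\big)\leq e^{-u}$.
\item For every $\theta$, $\bbP_0(L_\theta\geq e^{-u})\leq\exp(u/2-k\,d(\theta,\theta_0)^2)$.
\item If $d(\theta_1,\theta_0)=\eta$ and $d(\cdot,\theta_1)\leq\eta/2$ on $S$, then $\bbE_0\big(\int_SL_\theta\,\rmd\Pi\big)^{1/2}\leq\Pi(S)^{1/2}e^{-k\eta^2/4}$.
\end{enumerate}
\end{lem}

\subsection{Trees and their orderings}

A tree $\theta=(T,\ell)$ consists of a topology $T$ with $n\geq4$ labeled leaves and a vector $\ell=(\ell_e)$ of positive branch lengths.
It is either rooted, with at least two children at each internal node, or unrooted, with internal degrees at least three.
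In either case it has fewer than $2n$ branches.
We write $D(u,v)$ for the length of the path between nodes $u$ and $v$.

Fix a drawing of each binary topology in the plane, and let $\pi_1,\dots,\pi_n$ be its leaves from left to right.
An unrooted topology is first hung from a leaf, which we list as $\pi_1$.
A topology is determined by this ordering and its unlabeled plane shape, and there are at most $4^n$ shapes.
Each branch lies on at most two of the paths joining $\pi_i$ to $\pi_{i+1}$.
For an internal node $v$, let $a_v$ be the last leaf below its left child and $b_v$ the first leaf below its right child.
These two leaves are consecutive, and $v$ is their most recent common ancestor.

\subsection{The mutation model}

Let $H$ be a finite set of at least two alleles, $\bfQ$ an irreducible rate matrix on $H$, and $r$ a strictly positive distribution on $H$.
At each site, independently, the allele at the root is drawn from $r$ and then evolves along the branches with transition matrices $K_t:=e^{t\bfQ}$.
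The law of the alleles at the leaves is $p_\theta$.
For unrooted trees we assume that $\bfQ$ is $r$-reversible, so that the position of the root is immaterial \citep{felsenstein}.
Put $\mu:=\max_\alpha|Q_{\alpha\alpha}|$ and $\nu_t:=rK_t$.

Positive constants $c$ and $C$ may change from line to line.
They may depend on $\bfQ$, $r$ and other fixed parameters, but never on $n$, $k$ or the tree.

\begin{lem}\label{lem:poisson}
The alleles at a site can be generated so that they change only at the rings of a Poisson clock which runs at rate $\mu$ along the branches.
If $\theta=(T,\ell)$ and $\theta'=(T,\ell')$, then
\[
\chi(\theta,\theta')\leq\mu\sum_e(\ell_e-\ell'_e)^2/\ell'_e .
\]
If $0\leq\ell_e\leq\ell'_e$ for all $e$, then $p_\theta\leq\exp(\mu\|\ell'-\ell\|_1)\,p_{\theta'}$ pointwise.
\end{lem}

\begin{lem}\label{lem:K}
For all $\alpha,\beta\in H$ and $t>0$:
\begin{enumerate}[(a)]
\item $|\partial_t^jK_t(\alpha,\beta)|\leq C(1+t^{-j})K_t(\alpha,\beta)$ for $j=1,2$;
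\item $K_s(\alpha,\beta)\leq(1+Ce^{-ct})K_t(\alpha,\beta)$ if $s\geq t\geq1$;
\item $1-K_t(\alpha,\beta)\geq c(t\wedge1)$ and $\nu_t(\alpha)\geq c$.
\end{enumerate}
\end{lem}

\section{Contraction theorems for posteriors on trees}\label{sec:results}

The first theorem covers binary and multifurcating trees, with or without constraints on the branch lengths.
It needs no sieve, no identifiability assumption and no bound on the lengths.

\begin{thm}\label{thm:all}
Let $\Pi$ be any prior on trees with $n$ leaves, and let $\theta_0=(T_0,\ell_0)$ be any such tree.
Suppose that
\begin{equation}\label{eq:mass}
\Pi\Big((T_0,\ell):\ \mu\sum_e(\ell_e-\ell_{0,e})^2/\ell_e\leq\zeta^2\Big)\geq e^{-k\zeta^2}.
\end{equation}
Then $R_k(\theta_0,\eps)\leq3e^{-k\eps^2/16}$ whenever $k\eps^2\geq C\big(k\zeta^2+n\log(nk)\big)$.
\end{thm}

The next theorem removes the logarithm, on average over the prior.
Its hypothesis involves two statistics of the first $k$ sites.
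One is a similarity score $w(a,b)\geq0$ for pairs of distinct leaves.
The other is an estimate $\hat\ell$ of the branch lengths, which is allowed to use the topology and also a \emph{hint}, meaning an element of some fixed finite set.

\begin{thm}\label{thm:list}
Let $\Pi$ be a prior on binary trees, and let $A\geq1$.
Suppose that there are statistics $w$ and $\hat\ell$, with at most $e^{An}$ possible hints, such that with $\bbP$-probability at least $1-\delta$ the data-generating tree satisfies, for some hint,
\begin{align}
\sum_{a\neq b}w(a,b)&\leq An,\label{eq:L1}\\
\sum_{i<n}\log\big(1/w(\pi_i,\pi_{i+1})\big)&\leq An,\label{eq:L2}\\
\sum_e\log\big(1+\sqrt{k/\ell_e}\,|\hat\ell_e-\ell_e|\big)&\leq An.\label{eq:L3}
\end{align}
Then there is $M=M(A,\mu)$ such that, for all $k'\geq2k$,
\[
\int R_{k'}\big(\theta_0,M\sqrt{n/k}\big)\,\Pi(\rmd\theta_0)\leq2\delta+4e^{-n}.
\]
\end{thm}

Conditions \eqref{eq:L1} and \eqref{eq:L2} say that a typical leaf resembles few others, and that its neighbor in the ordering is one of them.
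Condition \eqref{eq:L3} asks for branch lengths to be estimated to within order $\sqrt{\ell_e/k}$.
All three are averages, so some branches may be very short, very long or badly estimated.

The last theorem removes the logarithm for an individual tree once $k$ is large.
Suppose that $\Pi$ lives on a state space $\Theta$ whose trees with topology $T_0$ are those with positive lengths in some linear space $V$.
This covers ultrametric and unconstrained trees.
For $\kappa\geq n$, put $U:=\{(T_0,\ell):\ell\in V,\ \|\ell-\ell_0\|_1\leq\kappa^{-4}\}$.
We call $\theta_0\in\Theta$ \emph{$\kappa$-regular} if
\begin{enumerate}[(i)]
\item all its branch lengths are at least $1/\kappa$;
\item every $\theta\in\Theta$ with $d(\theta,\theta_0)\leq\kappa^{-5}$ has $T=T_0$ and $\|\ell-\ell_0\|_1\leq\kappa\,d(\theta,\theta_0)$;
\item $\Pi(U)\geq e^{-\kappa}$, and on $U$ the prior has a Lebesgue density on $V$ which varies by a factor of at most $e^n$.
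\end{enumerate}

\begin{thm}\label{thm:local}
There is a constant $C_0$ such that if $\theta_0$ is $\kappa$-regular, $\kappa\geq C_0$, $M\geq C_0$ and $k\geq\kappa^{20}$, then the event
\[
\big\{T=T_0,\quad d(\theta,\theta_0)\leq M\sqrt{n/k},\quad\|\ell-\ell_0\|_1\leq M\kappa\sqrt{n/k}\big\}
\]
has expected posterior probability at least $1-2e^{-M^2n/32}-3e^{-\sqrt k/16}$.
\end{thm}

\section{Examples}\label{sec:examples}

\subsection{Kingman coalescent prior}

Let $\Pi_n^K$ be the law of the coalescent of \citet{kingman}, in which each pair of lineages merges at rate one.
Its state space consists of rooted, binary, ultrametric trees.
Write $h_v$ for the height of an internal node $v$, and $t_2\geq\dots\geq t_n$ for these heights in decreasing order, with $t_{n+1}:=0$.
The holding times $x_j:=t_j-t_{j+1}$ are independent and exponential with rates $\binom j2$.
As a function of the topology and the heights, the prior has density $e^{-G}$, where
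\[
G(\theta):=\sum_{j=2}^n\binom j2x_j=\sum_{j=2}^n(j-1)t_j .
\]
The rate matrix need not be reversible, and $r$ need not be stationary.

\begin{cor}\label{cor:K}
Let the prior be $\Pi_n^K$.
Let $\theta^{(n)}=(T^{(n)},\ell^{(n)})$, $n\geq4$, be any random sequence in which $\theta^{(n)}$ has the law of the prior, such as the restrictions of one infinite tree.
\begin{enumerate}[(a)]
\item For every tree $\theta_0$ in the state space, $R_k(\theta_0,\eps)\leq3e^{-k\eps^2/16}$ whenever $k\eps^2\geq C\big(n\log(nk)+G(\theta_0)\big)$.
\item There is a constant $M_0$ such that, almost surely,
\[
\lim_{n\to\infty}\sup_{k\geq1}R_k\big(\theta^{(n)},M_0\sqrt{n/k}\big)=0
\quad\text{and}\quad
\lim_{M\to\infty}\sup_{n\geq4,\,k\geq1}R_k\big(\theta^{(n)},M\sqrt{n/k}\big)=0 .
\]
\item There is a constant $b$ such that, almost surely, the expected posterior probability of $\{T=T^{(n)},\ \|\ell-\ell^{(n)}\|_1\leq n^{b+1}/\sqrt k\}$ tends to one as $n\to\infty$, uniformly in $k\geq n^{20b}$.
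\end{enumerate}
\end{cor}

By (b), outside a single null set of trees, the posterior contracts at rate $\sqrt{n_k/k}$ along every sequence $n=n_k$.
In the range $\log k\geq n^2/C^2$ treated by \citet{kkk}, this rate is $O((\log k)^{1/4}/\sqrt k)$.
For bounded $n$ it is $O(1/\sqrt k)$.

\subsection{Uniform prior}

Let $\Pi_n^U$ be the prior which is uniform over unrooted binary topologies and has independent $\operatorname{Exp}(\lambda)$ branch lengths, for a fixed $\lambda>0$.

\begin{cor}\label{cor:U}
If $\bfQ$ is $r$-reversible, then all three parts of Corollary \ref{cor:K} hold for $\Pi_n^U$, with $\|\ell_0\|_1$ in place of $G(\theta_0)$.
\end{cor}

The main step in the proof applies to many other priors, and makes no assumption about the distribution of the topology.

\begin{prop}\label{prop:spread}
Let $\bfQ$ be $r$-reversible.
Let $\Pi$ be any prior on unrooted binary trees under which, with probability at least $1-\delta$,
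\begin{equation}\label{eq:spread}
\sum_e\big(\ell_e+\log^+(1/\ell_e)\big)\leq An
\qquad\text{and}\qquad
\sum_{u,v}e^{-AD(u,v)}\leq An,
\end{equation}
where the second sum is over all pairs of nodes.
Then $\int R_k(\theta_0,M\sqrt{n/k})\,\Pi(\rmd\theta_0)\leq2\delta+Ce^{-n^c}$ for all $k\geq1$, where $M$, $C$ and $c$ depend only on $A$ and $\bfQ$.
\end{prop}

\subsection{Optimality}

\begin{thm}\label{thm:lower}
Let the prior be $\Pi_n^K$ or $\Pi_n^U$.
For each $\eta>0$ there is $c_\eta>0$ such that, for all $n\geq4$ and $k\geq1$, every possibly randomized estimator $\hat p$ based on $k$ sites satisfies
\[
\bbP\big(d(\hat p,p_{\theta_0})\leq c_\eta(1\wedge\sqrt{n/k})\big)\leq\eta .
\]
\end{thm}

A draw from the posterior is such an estimator.
Hence, by Fatou's lemma, for any sequence $n_k$ the trees at which the posterior contracts at a given rate $o(1\wedge\sqrt{n_k/k})$ form a null set.
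If $n_k/k\not\to0$, then for the same reason the posterior is almost surely inconsistent.
Together with the two corollaries, this shows that consistency holds almost surely if and only if $k/n_k\to\infty$.

\section{Discussion}\label{sec:discussion}

For the two standard priors, these results determine the order of the Hellinger rate for all $n$ and $k$.
Although a labeled topology takes order $n\log n$ bits to describe, not knowing it costs at most a constant factor for typical trees.

Three limitations remain.
First, for a named individual tree our log-free rate requires $k\geq\kappa^{20}$.
For smaller $k$ the exceptional set is shown to be null but is not described, and Theorem \ref{thm:all} is the bound which applies to every tree.
Second, the exponent $b$ in the recovery of the topology is far from optimized.
Third, we follow \citet{kkk} in treating $\bfQ$ and $r$ as known.

\section{Proofs of main results}\label{sec:proofs}

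\subsection{Proof of Theorem \ref{thm:all}}

Every tree has the same leaf distribution as a rooted binary tree in which some branches have length zero.
Given such a tree $\theta$, truncate its lengths at $t:=C\log(nk)$, and then round them up to multiples of $1/(4\mu nk)$.
Call the result $\theta'$.
If $C$ is large enough, Lemmas \ref{lem:K}(b) and \ref{lem:poisson} show that each step costs a factor of at most $e^{1/(2k)}$, so that
\[
p_\theta\leq e^{1/k}p_{\theta'}\quad\text{pointwise}.
\]
Hence $L_\theta\leq eL_{\theta'}$ and $d(\theta,\theta')^2\leq1-e^{-1/(2k)}\leq1/(2k)$.
There are at most $(2n)^n$ rooted binary topologies, so the number $N$ of possible trees $\theta'$ satisfies $\log N\leq Cn\log(nk)$.

Put $u:=k\eps^2$.
By hypothesis we may assume that $u\geq16\log N$ and $u\geq16k\zeta^2+8$.
If $d(\theta,\theta_0)>\eps$, then $d(\theta',\theta_0)\geq\eps/2$.
Lemma \ref{lem:LR}(b) and a union bound show that $L_\theta\leq e^{1-u/4}$ for all such $\theta$, except with probability $Ne^{-u/8}\leq e^{-u/16}$.
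By \eqref{eq:mass} and Lemmas \ref{lem:poisson} and \ref{lem:LR}(a), we have $\int L_\theta\,\rmd\Pi\geq e^{-2k\zeta^2-u/16}$, except with probability $e^{-u/16}$.
Outside these two events, the posterior mass of $\{d(\theta,\theta_0)>\eps\}$ is at most $\exp(1+2k\zeta^2-3u/16)\leq e^{-u/16}$. \qed

\subsection{Proof of Theorem \ref{thm:list}}

Let $\theta_0=(T,\ell)$ be the data-generating tree.
Put $j_e:=\lfloor\sqrt{k\ell_e}\rfloor+1$, and let $\bar\theta$ have topology $T$ and lengths $\bar\ell_e:=j_e^2/k$.
Since $(\bar\ell_e-\ell_e)^2/\bar\ell_e\leq4(\sqrt{\bar\ell_e}-\sqrt{\ell_e})^2\leq4/k$, Lemma \ref{lem:poisson} gives
\begin{equation}\label{eq:round}
k\chi(\theta_0,\bar\theta)\leq8\mu n .
\end{equation}

We first use sites $1,\dots,k$ to make a short list of trees which is likely to contain $\bar\theta$.
The list is empty if \eqref{eq:L1} fails.
Otherwise, the number of orderings which satisfy \eqref{eq:L2} is at most
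\[
e^{An}\sum_\pi\prod_{i<n}w(\pi_i,\pi_{i+1})\leq e^{An}\prod_a\Big(1+\sum_{b\neq a}w(a,b)\Big)\leq e^{An}(1+A)^n .
\]
The first inequality holds because an ordering is determined by assigning to each leaf either a successor or none.
The second follows from \eqref{eq:L1} and the inequality of arithmetic and geometric means.
So at most $4^ne^{An}(1+A)^n$ topologies satisfy \eqref{eq:L2}.

For each of these topologies and each hint, compute $\hat\jmath_e:=\lfloor(k\max\{\hat\ell_e,0\})^{1/2}\rfloor+1$.
Add to the list all trees with lengths $i_e^2/k$, for positive integers $i_e$ such that
\begin{equation}\label{eq:ints}
\sum_e\log(1+|i_e-\hat\jmath_e|)\leq(A+2)n .
\end{equation}
There are at most $e^{2(A+2)n}\big(\sum_{i\in\bbZ}(1+|i|)^{-2}\big)^{2n}$ such vectors.
The whole list therefore has at most $e^{A'n}$ members, where $A'$ depends only on $A$.
Because $|j_e-\hat\jmath_e|\leq1+\sqrt{k/\ell_e}\,|\hat\ell_e-\ell_e|$, condition \eqref{eq:L3} implies that $(j_e)$ satisfies \eqref{eq:ints}.
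Thus the list contains $\bar\theta$ with probability at least $1-\delta$.

Let $\hat\theta$ maximize the likelihood of sites $k+1,\dots,2k$ over the list; it is arbitrary if the list is empty.
Condition on $\theta_0$ and the first $k$ sites, and form likelihood ratios from the next $k$.
Put $u:=(8\mu+1)n$, and define $\eps$ by $k\eps^2=(A'+4\mu+2)n$.
By \eqref{eq:round} and Markov's inequality, $L_{\bar\theta}\geq e^{-u}$ except with probability $e^{-n}$.
By Lemma \ref{lem:LR}(b), every listed tree further than $\eps$ from $\theta_0$ has likelihood ratio below $e^{-u}$, except with probability $e^{-n}$.
Hence $\bbP(d(\hat\theta,\theta_0)>\eps)\leq\delta+2e^{-n}$.

Finally, let $\theta$ be drawn from the posterior based on $k'\geq2k$ sites.
Under $\bbP$, the pairs $(\theta,\text{data})$ and $(\theta_0,\text{data})$ have the same law.
So the same bound holds for $d(\hat\theta,\theta)$, and $\bbP(d(\theta,\theta_0)>2\eps)\leq2\delta+4e^{-n}$. \qed

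\subsection{Proof of Theorem \ref{thm:local}}

Let $m:=\dim V\leq2n$, and identify the trees in $U$ with their length vectors.

\emph{Localization.}
By (iii), the set $\{\ell\in V:\|\ell-\ell_0\|_1\leq1/k\}$ has prior mass at least $e^{-\kappa-n}k^{-m}$.
Together with (i), this gives \eqref{eq:mass} with $k\zeta^2=4\kappa\log k$.
Apply Theorem \ref{thm:all} with $\eps=k^{-1/4}\leq\kappa^{-5}$.
Apart from an expected mass of $3e^{-\sqrt k/16}$, the posterior lies in $\{d(\theta,\theta_0)\leq\kappa^{-5}\}$.
By (ii) this set is contained in $U$, and on it the bound on $\|\ell-\ell_0\|_1$ follows from the bound on $d$.
It remains to control the mass of $\{\theta\in U:d(\theta,\theta_0)>M\sqrt{n/k}\}$.

\emph{The Hellinger distance on $U$.}
All lengths in $U$ are at least $1/(2\kappa)$.
Each probability $p_\ell(\cdot)$ is a nonnegative combination of products with one entry of $K_{\ell_e}$ for each branch.
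By Lemma \ref{lem:K}(a), the first and second partial derivatives of $\log p_\ell$ are therefore bounded by $C\kappa$ and $C\kappa^2$.
So on $U$ the function $g_\ell:=\sqrt{p_\ell/p_{\ell_0}}$ satisfies $|g_\ell-1|\leq C\kappa^{-3}$ and $\|\nabla g_\ell-\nabla g_{\ell_0}\|_\infty\leq C\kappa^{-2}$.
Define $\|\Delta\|_*^2:=\frac12\bbE_0(\nabla g_{\ell_0}\cdot\Delta)^2$.
Since $d(\ell,\ell')^2=\frac12\bbE_0(g_\ell-g_{\ell'})^2$,
\[
\big|\,d(\ell,\ell')-\|\ell-\ell'\|_*\big|\leq C\kappa^{-2}\|\ell-\ell'\|_1\qquad(\ell,\ell'\in U).
\]
Taking $\ell'=\ell_0$ and $\ell$ close to $\ell_0$ in this bound and in (ii) shows that $\|\Delta\|_*\geq\|\Delta\|_1/(2\kappa)$ for all $\Delta\in V$, provided that $C_0$ is large.
Consequently, on $U$,
\[
\tfrac12\|\ell-\ell'\|_*\leq d(\ell,\ell')\leq2\|\ell-\ell'\|_*,
\qquad
\chi(\ell_0,\ell)\leq\bbE_0\frac{(g_\ell^2-1)^2}{g_\ell^2}\leq10\,d(\ell,\ell_0)^2 .
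\]

\emph{Summation over cells.}
In coordinates orthonormal for $\|\cdot\|_*$, let $S_z$ be the intersection of $U$ with the cube of side $k^{-1/2}$ centered at $\ell_0+k^{-1/2}z$, for $z\in\bbZ^m$.
Each $S_z$ has Hellinger diameter at most $3\sqrt{n/k}$.
The central cube lies entirely in $U$, so $\Pi(S_z)\leq e^n\Pi(S_0)$ by (iii).
Also $k\chi(\ell_0,\cdot)\leq20n$ on $S_0$.

Suppose that $S_z$ contains a point at distance $\eta>M\sqrt{n/k}$ from $\theta_0$, where $M\geq6$.
Then Lemma \ref{lem:LR}(c) applies to $S_z$.
Moreover $|z|\leq3\sqrt k\,\eta$, so $k\eta^2/4\geq M^2n/8+|z|^2/72$.
If $S$ is the union of all such cells, then
\[
\bbE_0\Big(\int_SL_\theta\,\rmd\Pi\Big)^{1/2}
\leq\big(e^n\Pi(S_0)\big)^{1/2}e^{-M^2n/8}\sum_{z\in\bbZ^m}e^{-|z|^2/72}
\leq\Pi(S_0)^{1/2}e^{Cn-M^2n/8}.
\]
By Lemma \ref{lem:LR}(a), $\int L_\theta\,\rmd\Pi\geq\Pi(S_0)e^{-20n-M^2n/8}$ except with probability $e^{-M^2n/8}$.
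A probability is at most its square root, so the expected posterior mass of $S$ is at most $e^{-M^2n/8}+e^{Cn-M^2n/16}\leq2e^{-M^2n/32}$. \qed

\subsection{Proof of Corollary \ref{cor:K}}

We need two preparatory lemmas.
The first is used for both priors.

\begin{lem}\label{lem:assemble}
Parts (b) and (c) of Corollary \ref{cor:K} hold for any priors $\Pi_n$ with the following properties.
\begin{enumerate}
\item[(H1)] For all $B,p>0$ there is $A$ such that the hypothesis of Theorem \ref{thm:list} holds with $\delta=n^{-p}$, for all large $n$ and all $k\in[n,n^B]$.
\item[(H2)] For some $b\geq1$, a tree drawn from $\Pi_n$ is $n^b$-regular with probability $1-O(n^{-2})$.
For fixed $n$, every tree is $\kappa$-regular for all large $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B:=20b$.
By the Borel--Cantelli lemma, $\theta^{(n)}$ is almost surely $n^b$-regular for all large $n$.
Theorem \ref{thm:local} then gives (c), as well as the first limit in (b) over the range $k\geq n^B$.
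If $k<2n$ and $M_0\geq2$, then $R_k(\theta^{(n)},M_0\sqrt{n/k})=0$.
For $2n\leq k\leq n^B$, apply Theorem \ref{thm:list} with $\lfloor k/2\rfloor$ in place of $k$, and with $p=B+2$.
For a suitable $M_0$ this gives
\[
\bbE\sup_{k\leq n^B}R_k\big(\theta^{(n)},M_0\sqrt{n/k}\big)\leq n^B(2n^{-B-2}+4e^{-n}).
\]
The right-hand side is summable, which proves the first limit.

For the second limit it now suffices to consider each fixed $n$.
Choose $\kappa\geq C_0$ for which $\theta^{(n)}$ is $\kappa$-regular, and let $M^2\geq\kappa^{20}$.
Then $R_k(\theta^{(n)},M\sqrt{n/k})$ vanishes for $k\leq M^2$.
For larger $k$ it is at most $2e^{-M^2/32}+3e^{-M/16}$, by Theorem \ref{thm:local}.
\end{proof}

\begin{lem}\label{lem:shape}
Under $\Pi_n^K$ we have $\sum_v\log(1+nh_v)\leq n+G$, where $G\sim\operatorname{Gamma}(n-1,1)$.
Moreover,
\[
\bbE\exp\Big(\frac14\sum_e\log^+\frac1{n\ell_e}\Big)\leq9^n .
\]
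\end{lem}

\begin{proof}
The first claim follows by summing $\log(1+nt_j)\leq\log\frac n{j-1}+(j-1)t_j$ over $j$.

For the second, number the lineages in order of creation, starting with the leaves.
Give each lineage an independent Poisson process of rate $n$, started at its creation.
Suppose that a point of this process occurs while the lineage is alive and $m$ lineages with smaller numbers are alive.
With probability $m/n$, merge it with one of these, chosen uniformly.
Each pair then merges at rate one.
Let $E_i/n$ be the first point of the $i$th process, so that the $E_i$ are independent $\operatorname{Exp}(1)$ variables.
If lineage $i$ triggers a merger, then both branches which end there have length at least $E_i/n$.
Each lineage triggers at most one merger.
The sum in the statement is therefore at most $2\sum_{i<2n}\log^+(1/E_i)$, and $\bbE\exp(\frac12\log^+(1/E_i))\leq3$.
\end{proof}

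\paragraph{Part (a).}
Increase each holding time of $\theta_0$ by an amount in $[0,1/(n^2k)]$.
No branch becomes shorter, the total length grows by at most $1/k$, and $G$ grows by at most $n$.
The resulting trees have prior mass at least $e^{-G(\theta_0)-n}(n^2k)^{-n}$.
So \eqref{eq:mass} holds with $k\zeta^2=C(n\log(nk)+G(\theta_0))$, and Theorem \ref{thm:all} applies.

\paragraph{Verification of (H1).}
Fix $B$ and $p$, and let $n\leq k\leq n^B$.
We say that an event is \emph{likely} if it fails with probability $O(n^{-p-1})$.
It is likely that $G\leq2n$ and that $\binom j2x_j\leq\log^2n$ for all $j$.
By Lemma \ref{lem:shape}, it is then likely that
\begin{equation}\label{eq:Kgood}
\begin{gathered}
\sum_v\log(1+nh_v)\leq3n,\qquad\sum_e\log^+\frac1{n\ell_e}\leq Cn,\\
\#\{v:h_v>1\}\leq2\sqrt n,\qquad\|\ell\|_1=\sum_jjx_j\leq C\log^3n .
\end{gathered}
\end{equation}
Let $J(a,b)$ be the number of the first $n$ sites at which leaves $a$ and $b$ differ, and set
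\[
w(a,b):=(1+J(a,b))^{-3}.
\]

\emph{Condition \eqref{eq:L1}.}
We bound the moments of $W:=\sum_{a\neq b}w(a,b)$.
Fix pairs $(a_1,b_1),\dots,(a_s,b_s)$, and let $S_j$ be the set of leaves in the first $j$ pairs.
For each leaf in $S_j\setminus S_{j-1}$, consider the time at which its lineage first meets that of another leaf in $S_j$.
Let $\delta_j$ be the largest of these times, with $\delta_j:=0$ if $S_j=S_{j-1}$.

Suppose that the maximum is attained at $b_j$, say.
Condition on the tree, on the alleles at the meeting point, and on those at the other leaves of $S_j$.
The alleles at $b_j$ are then drawn independently from rows of $K_{\delta_j}$.
By Lemma \ref{lem:K}(c), $J(a_j,b_j)$ conditionally dominates a $\operatorname{Bin}(n,c(\delta_j\wedge1))$ variable.
Since $\bbE(1+\operatorname{Bin}(n,y))^{-3}\leq C(1+ny)^{-3}$, we obtain
\begin{equation}\label{eq:prodw}
\bbE\Big[\prod_{j\leq s}w(a_j,b_j)\,\Big|\,\theta_0\Big]\leq\prod_{j\leq s}C\big(1+n(\delta_j\wedge1)\big)^{-3}.
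\end{equation}

Now condition on the genealogy of $S_{j-1}$, which determines $\delta_1,\dots,\delta_{j-1}$, and put $\sigma:=|S_{j-1}|\leq2s$.
The lineage of an added leaf merges with each existing lineage at rate one.
There are three kinds of pair $(a_j,b_j)$.
\begin{itemize}
\item At most $\sigma^2$ pairs contain no new leaf.
\item At most $2n\sigma$ pairs contain one new leaf.
For these, $\bbP(\delta_j\leq y)\leq\sigma y$, so the $j$th factor in \eqref{eq:prodw} has mean at most $C\sigma/n$.
\item At most $n^2$ pairs contain two new leaves.
If $\delta_j\leq y$, then by time $y$ either the two have merged directly with each other, or $a_j$ has joined the genealogy of $S_{j-1}$ and $b_j$ has joined that of $S_{j-1}\cup\{a_j\}$.
So $\bbP(\delta_j\leq y)\leq y+\sigma(\sigma+1)y^2$, and the factor has mean at most $C(1/n+\sigma^2/n^2)$.
\end{itemize}
The sum of these means over the $j$th pair is at most $C(n+s^2)$.
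Summing successively over $j=s,\dots,1$ gives $\bbE W^s\leq(C(n+s^2))^s$.
With $s=\lfloor\sqrt n\rfloor$, Markov's inequality shows that $W\leq Cn$ is likely.

\emph{A fluctuation bound.}
Fix a tree satisfying \eqref{eq:Kgood}.
Let $\hat\phi_v$ be the fraction of the first $k$ sites at which $a_v$ and $b_v$ differ, and let $\phi_v\leq2\mu h_v$ be its mean.
Put
\[
Z_k:=\sum_v\log\big(1+\sqrt{nk}\,|\hat\phi_v-\phi_v|\big).
\]
By Jensen's inequality, $\bbE_0Z_k\leq\sum_v\log(1+\sqrt{2\mu nh_v})\leq Cn$.
If the Poisson clock of Lemma \ref{lem:poisson} rings $N$ times at a site, then at most $2N$ of the pairs $(a_v,b_v)$ differ there.
Resampling one site therefore changes $Z_k$ by at most $2\sqrt{n/k}\,(N+N')$, where $N$ and $N'$ are Poisson with mean $\mu\|\ell\|_1$.
For fixed $s\geq2$, the increments $\xi_j$ of the Doob martingale of $Z_k$ thus have $L^s$ norm at most $C\sqrt{n/k}\log^3n$.
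The inequality $\|\sum_j\xi_j\|_s^2\leq C_s\sum_j\|\xi_j\|_s^2$ of \citet{burkholder} gives $\|Z_k-\bbE_0Z_k\|_s\leq C\sqrt n\log^3n$.
Taking $s$ large shows that $Z_k\leq Cn$ is likely.
The same holds for $Z_n$, which is defined from the first $n$ sites.

\emph{Condition \eqref{eq:L2}.}
The consecutive pairs of leaves are the pairs $(a_v,b_v)$, and
\[
\sum_v\log(1+J(a_v,b_v))\leq Z_n+\sum_v\log(1+2\mu nh_v)\leq Cn .
\]

\emph{Condition \eqref{eq:L3}.}
If the root has height $t$, then $\phi_v=\Phi_t(h_v)$, where
\[
\Phi_t(h):=1-\sum_\alpha\nu_{t-h}(\alpha)\|K_h(\alpha,\cdot)\|_2^2 .
\]
Clearly $|\partial_t\Phi_t(h)|\leq C$.
Differentiating in $h$, and using the fact that the rows of $\bfQ$ sum to zero, gives
\[
\Phi_t'(h)=\sum_{\alpha\neq\beta}\nu_{t-h}(\alpha)\,Q_{\alpha\beta}\,\|K_h(\alpha,\cdot)-K_h(\beta,\cdot)\|_2^2 .
\]
This is at least $c$ for $h\leq1\wedge t$, by Lemma \ref{lem:K}(c) and the invertibility of $K_h$.

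Take $\tilde t:=\lceil kt\rceil/k$ as the hint.
For large $n$ we have $t\leq n$ under \eqref{eq:Kgood}, so $nk\leq e^n$ hints suffice.
Let $\hat h_v$ minimize $|\Phi_{\tilde t}(h)-\hat\phi_v|$ over $h\in[0,1\wedge\tilde t\,]$.
If $h_v\leq1$, then $|\hat h_v-h_v|\leq C(|\hat\phi_v-\phi_v|+1/k)$.
For the at most $2\sqrt n$ other nodes, $|\hat h_v-h_v|\leq n$.
Hence
\[
\sum_v\log\big(1+\sqrt{nk}\,|\hat h_v-h_v|\big)\leq Z_k+Cn+C\sqrt n\log n\leq Cn .
\]
Let $\hat\ell_e$ be the difference of the estimated heights at the ends of $e$, with height zero at leaves.
Each node meets at most three branches, and $\sqrt{k/\ell_e}=(n\ell_e)^{-1/2}\sqrt{nk}$.
So \eqref{eq:L3} follows from the last display and the second bound in \eqref{eq:Kgood}.

\paragraph{Verification of (H2).}
Let $F$ be the matrix of joint allele probabilities at two leaves whose most recent common ancestor has height $h$, in a tree of height $t$.
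Then $F=K_h^\top\operatorname{diag}(\nu_{t-h})K_h$.
With $q:=-\operatorname{tr}\bfQ$ and $\Psi(s):=\sum_\alpha\log\nu_s(\alpha)$, we have
\[
Y(h,t):=-\log\det F=2qh-\Psi(t-h).
\]
Since $\Psi'=\sum_\alpha(\nu_s\bfQ)(\alpha)/\nu_s(\alpha)$ lies in $[-q,C]$, it follows that $\partial_hY\geq q$ and $|\partial_tY|\leq C$.
In particular, the maximum of $Y$ over pairs of leaves is $2qt-\Psi(0)$.

Let $\theta_0$ have height $t_0$ and minimum branch length $\ell_{\min}$, and put $\eta:=e^{2qt_0}d(\theta,\theta_0)$.
For each pair, the determinants under $\theta$ and $\theta_0$ differ by at most $Cd(\theta,\theta_0)$, and the latter is at least $ce^{-2qt_0}$.
If $\eta\leq c$, then the values of $Y$ therefore differ by at most $C\eta$.
Comparing the maxima gives $|t-t_0|\leq C\eta$.
The two derivative bounds then show that the height of the common ancestor of each pair differs by at most $C\eta$ between the trees.
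If also $\eta\leq c\,\ell_{\min}$, then the trees agree on every rooted triple, so $T=T_0$ and $\|\ell-\ell_0\|_1\leq Cn\eta$.
Thus (i) and (ii) hold whenever $\kappa\geq Cne^{2qt_0}/(\ell_{\min}\wedge1)$.

On $U$, the function $G$ stays within $n^2\kappa^{-4}\leq1$ of $G(\theta_0)\leq n^2t_0$.
Also, $U$ contains a cube of heights with side $\kappa^{-4}/(2n)$.
So (iii) holds whenever $\kappa\geq n^2t_0+Cn\log\kappa$.
Finally, $\ell_{\min}\geq\min_jx_j\geq n^{-5}$ and $t_0\leq4\log n$ with probability $1-O(n^{-2})$; the latter holds because $\bbE e^{t_0/2}\leq C$.
This proves (H2), and Lemma \ref{lem:assemble} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:spread}}

For $k\geq n$ and a tree satisfying \eqref{eq:spread}, we construct statistics for which \eqref{eq:L1}--\eqref{eq:L3} hold, with a larger constant, except with probability $Ce^{-n^c}$.
The proposition then follows from Theorem \ref{thm:list}, since it is trivial for fewer than $2n$ sites.

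Let $\gamma$ be the spectral gap of $\bfQ$, and choose $\varphi$ with $\bfQ\varphi=-\gamma\varphi$ and $\sum_\alpha r(\alpha)\varphi(\alpha)^2=1$.
If $X_a$ denotes the allele at $a$, then
\begin{equation}\label{eq:corr}
\rho(a,b):=\bbE_0[\varphi(X_a)\varphi(X_b)]=e^{-\gamma D(a,b)}.
\end{equation}
Let $\hat\rho(a,b)$ be the corresponding average over $k$ sites.
Increasing $A$ preserves \eqref{eq:spread}, so we may assume that $s:=A/\gamma\geq4$.

\emph{Conditions \eqref{eq:L1} and \eqref{eq:L2}.}
Put $w:=|\hat\rho|^s+1/n$.
By Hoeffding's inequality, $|\hat\rho-\rho|\leq k^{-1/4}$ for all pairs, except with probability $n^2e^{-c\sqrt n}$.
On that event $w\leq2^s(\rho^s+1/n)+1/n$, which gives \eqref{eq:L1} by \eqref{eq:spread}.
Moreover $w\geq(\rho/2)^s$: this is clear if $\rho\geq2k^{-1/4}$, and otherwise $(\rho/2)^s\leq1/n$.
Since $\sum_iD(\pi_i,\pi_{i+1})\leq2\|\ell\|_1$, we obtain \eqref{eq:L2}.

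\emph{A sparse family of pairs.}
Let $v$ be an internal node with parent $u$.
If $u$ is internal, let $o_v$ be whichever of $a_u,b_u$ is not below $v$.
Otherwise let $o_v:=\pi_1$.
The paths between $a_v$, $b_v$ and $o_v$ meet at $v$, so the distance from $v$ to each of these leaves is a signed half-sum of their three pairwise distances.
Each external branch joins some $v$ to one of its three leaves, and an internal branch $(u,v)$ has length $D(v,o_v)-D(u,o_v)$.

Index the $3(n-2)$ pairs from these triples by $i$, and write $D_i,\rho_i,\hat\rho_i$ for their values of $D,\rho,\hat\rho$.
We have expressed each $\ell_e$ as a signed half-sum of at most six $D_i$, using each $D_i$ for at most three branches.
The three paths belonging to $v$ lie in the union of the $a_v$--$b_v$ path, the branch above $v$, and (if $u$ is internal) the $a_u$--$b_u$ path.
Hence each branch and each node lies on a bounded number of the paths in the family.
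In particular, $\sum_iD_i\leq Cn$.

\emph{Concentration.}
Let $\Sigma$ be the covariance matrix of the products $\varphi(X_a)\varphi(X_b)$ over the family.
If $u$ and $v$ are closest nodes of paths $i$ and $j$, then the Markov property and the spectral gap give $|\Sigma_{ij}|\leq Ce^{-\gamma D(u,v)}$.
By H\"older's inequality and \eqref{eq:spread},
\[
\|\Sigma\|_{\mathrm{op}}^2\leq\sum_{i,j}\Sigma_{ij}^2\leq C\sum_{u,v}e^{-2\gamma D(u,v)}\leq C(An)^{2/s}(4n^2)^{1-2/s}\leq Cn^{2-2/s}.
\]
The vector $z:=(\sqrt k(\hat\rho_i-\rho_i))_i$ has covariance $\Sigma$, so $\bbE_0\|z\|_2\leq C\sqrt n$.
It is a sum of $k$ independent centered vectors, each of norm at most $\beta:=C\sqrt{n/k}\leq C$.
For such a sum, Talagrand's inequality \citep{bousquet} gives
\[
\bbP_0\Big(\|z\|_2>2\bbE_0\|z\|_2+C\sqrt{y\|\Sigma\|_{\mathrm{op}}}+C\beta y\Big)\leq e^{-y}\qquad(y>0).
\]
Taking $y=n^{1/s}$ shows that $\sum_i|z_i|\leq Cn$, except with probability $e^{-n^{1/s}}$.

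\emph{Condition \eqref{eq:L3}.}
Put $\hat D_i:=-\gamma^{-1}\log\hat\rho_i$ if $\hat\rho_i\geq k^{-1/2}$, and $\hat D_i:=0$ otherwise.
If $\sqrt k\rho_i\geq2(1+|z_i|)$, then $\sqrt k|\hat D_i-D_i|\leq2|z_i|e^{\gamma D_i}/\gamma$.
If not, then $\log k\leq C(1+D_i+|z_i|)$, and we use $|\hat D_i|\leq C\log k$.
In both cases
\[
\log\big(1+\sqrt k\,|\hat D_i-D_i|\big)\leq C(1+D_i+|z_i|).
\]
Define $\hat\ell_e$ by substituting $\hat D_i$ for $D_i$ in the formula for $\ell_e$.
The left-hand side of \eqref{eq:L3} is then at most $\sum_e\log^+(1/\ell_e)+C\sum_i(1+D_i+|z_i|)\leq Cn$.
No hint is needed. \qed

\subsection{Proof of Corollary \ref{cor:U}}

\paragraph{Part (a).}
Increase each length of $\theta_0$ by an amount in $[0,1/k]$.
The resulting trees have prior mass at least $(2n)^{-n}(\lambda/k)^{2n-3}e^{-\lambda\|\ell_0\|_1-2\lambda n}$.
So \eqref{eq:mass} holds with $k\zeta^2=C(n\log(nk)+\|\ell_0\|_1)$.

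\paragraph{Verification of (H1).}
By the proof of Proposition \ref{prop:spread}, it suffices to find for each $p$ an $A$ such that \eqref{eq:spread} fails with probability $O(n^{-p})$.
The first inequality in \eqref{eq:spread} follows from a Chernoff bound, since $\ell_e+\log^+(1/\ell_e)$ has a finite exponential moment.

For the second, fix the topology and put $m:=\lceil\frac18\log_2n\rceil$.
A path with $j$ branches has $\bbE e^{-AD}=(\lambda/(\lambda+A))^j$.
For large $A$, the paths with more than $m$ branches contribute $O(n^{-p})$ in expectation, and hence at most one with probability $1-O(n^{-p})$.
Each node is the start of at most $3\cdot2^{j-1}$ paths with $j$ branches.
So if $A\geq3\lambda$, the remaining paths contribute at most $5n$ in expectation.
Changing one length changes their contribution by at most $2\cdot4^m\leq8n^{1/4}$.
By the bounded differences inequality \citep{mcdiarmid}, it exceeds $6n$ with probability at most $e^{-\sqrt n/64}$.

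\paragraph{Verification of (H2).}
Call a path \emph{short} if it has at most $2\log_2n+3$ branches.
We use the following consequence of the short quartet theorem of \citet{essw}: a binary topology is the only one which displays all those of its quartets whose leaves are pairwise joined by short paths.
Let $\bar D$ be the largest length of a short path in $\theta_0$, let $\ell_{\min}$ be its minimum branch length, and put $\eta:=e^{\gamma\bar D}d(\theta,\theta_0)$.

If $\eta\leq c$, then \eqref{eq:corr} shows that, for any two leaves joined by a short path in $T_0$, their distances in $\theta$ and $\theta_0$ differ by at most $C\eta$.
If also $\eta\leq c\,\ell_{\min}$, then by the four-point condition $T$ displays all the quartets just described, so $T=T_0$.
Each branch length is a signed half-sum of at most four such distances, obtained by choosing the leaf reached in fewest branches in each adjacent subtree.
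Hence $\|\ell-\ell_0\|_1\leq Cn\eta$, and (i) and (ii) hold whenever $\kappa\geq Cne^{\gamma\bar D}/(\ell_{\min}\wedge1)$.
From the form of the density, (iii) holds whenever $\kappa\geq2\lambda n\bar D+Cn\log\kappa$.

Every short path has $\bbE e^{\lambda D/2}\leq8n^2$.
Union bounds now give $\bar D\leq12\lambda^{-1}\log n$ and $\ell_{\min}\geq n^{-3}$ with probability $1-O(n^{-2})$.
This proves (H2), and Lemma \ref{lem:assemble} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

An estimator may ignore sites, so we can assume that $k\geq n$.
Put $\tau:=1/n$ for $\Pi_n^K$ and $\tau:=1$ for $\Pi_n^U$.
We reveal everything about the tree except small perturbations of its cherries, that is, its pairs of leaves with a common neighbor.

\emph{Reduction to a cube.}
Let $y_i$ be the length of the shorter external branch of cherry $i$.
Complete the $y_i$ to a coordinate system as follows.
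Under $\Pi_n^K$, use the topology and the heights of the other internal nodes.
Under $\Pi_n^U$, use the topology, the signed difference of the two lengths in each cherry, and all the other lengths.
Increasing $y_i$ lengthens both external branches equally, and under $\Pi_n^K$ it shortens the branch above them by the same amount.
In both cases the log prior density is $C/\tau$-Lipschitz in each $y_i$.

Let $A$ be a large constant, and put $\omega:=A^{-1}\sqrt{\tau/k}\leq\tau/A$.
Consider the interval of the grid $\omega\bbZ$ which contains $y_i$.
Call cherry $i$ \emph{usable} if, throughout that interval, its external branches have lengths in $[\tau/A,A\tau]$ and, under $\Pi_n^K$, the branch above them has length at least $\tau/A$.

There is always at least one cherry.
The number of cherries divided by $n$ converges in probability to $1/3$ under $\Pi_n^K$, and to $1/4$ under $\Pi_n^U$ \citep{mckenzie}.
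The expected number of unusable cherries divided by $n$ tends to zero as $A\to\infty$, uniformly in $n$ and $k$.
This is immediate for $\Pi_n^U$, and follows from Lemma \ref{lem:shape} for $\Pi_n^K$.
We can thus fix $A=A(\eta)$ so that, for all $n$ and $k$, there are $m\geq n/A$ usable cherries with probability at least $1-\eta/2$.
From now on, constants may depend on $A$.

Condition on all coordinates except the positions of the usable $y_i$ within their grid intervals, and suppose that $m\geq n/A$.
The remaining parameter $y$ ranges over an $m$-dimensional cube of side $\omega$.
Its conditional law $\Pi^*$ has density at most $(C/\omega)^m$.
By Lemma \ref{lem:poisson}, any two points of the cube satisfy
\begin{equation}\label{eq:cubechi}
k\chi(y,y')\leq3\mu km\omega^2A/\tau\leq Cm .
\end{equation}

\emph{Separation.}
Let $y$ and $y'=y+\Delta$ lie in the cube, and put $\Gamma:=\|\Delta\|_2^2/\tau\leq1$.
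We claim that $d(y,y')^2\geq c\Gamma$.
Suppose that cherry $i$ has leaves $a,b$, whose branches have lengths $s,s'$ under $y$.
Define
\[
f_i:=\sum_{\alpha\neq\beta}K_{-s}(X_a,\alpha)K_{-s'}(X_b,\beta),
\qquad
f:=\tau^{-1}\sum_i\Delta_if_i .
\]
Given the alleles at all internal nodes, the $f_i$ are independent.
They are bounded, and $|f_i|\leq C\tau$ when $X_a=X_b$.
So their conditional second moments are at most $C\tau$ under both $y$ and $y'$.
If the neighbor of the cherry has allele $\sigma$, then the conditional mean of $f_i$ is zero under $y$, and under $y'$ it is
\[
\sum_{\alpha\neq\beta}K_{\Delta_i}(\sigma,\alpha)K_{\Delta_i}(\sigma,\beta)=2|Q_{\sigma\sigma}|\Delta_i+O(\Delta_i^2).
\]
Here $|\Delta_i|\leq1/A$, and the error term does not depend on $A$.
For large $A$ it follows that $\bbE_yf=0$, $\bbE_{y'}f\geq c\Gamma$ and $\bbE_yf^2+\bbE_{y'}f^2\leq C(\Gamma+\Gamma^2)\leq C\Gamma$.
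The Cauchy--Schwarz inequality gives
\[
(\bbE_{y'}f-\bbE_yf)^2\leq4\,d(y,y')^2\,(\bbE_yf^2+\bbE_{y'}f^2),
\]
which proves the claim.

\emph{Conclusion.}
For any value of $\hat p$, the set of $y$ with $d(\hat p,p_y)\leq c_\eta\sqrt{n/k}$ therefore has Euclidean diameter at most $Cc_\eta\omega\sqrt m$.
Its $\Pi^*$-measure is thus at most $(Cc_\eta)^m$.
Change the law of the data to that under a fixed point of the cube, and apply the Cauchy--Schwarz inequality with \eqref{eq:cubechi}.
The conditional probability that $d(\hat p,p_y)\leq c_\eta\sqrt{n/k}$ is then at most $\big(e^{Cm}(Cc_\eta)^m\big)^{1/2}$.
Since $m\geq1$, this is at most $\eta/2$ when $c_\eta$ is small enough. \qed

\section{Proofs of technical lemmas}\label{sec:technical}

\subsection{Proof of Lemma \ref{lem:LR}}

For (a), let $\Pi_S$ be the prior conditioned on $S$.
By Jensen's inequality,
\[
\bbE_0\Big(\int L_\theta\,\rmd\Pi_S\Big)^{-1}\leq\int\bbE_0L_\theta^{-1}\,\rmd\Pi_S\leq e^{k\zeta^2},
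\]
and Markov's inequality gives the claim.
Part (b) is Markov's inequality for $L_\theta^{1/2}$, whose mean is $(1-d(\theta,\theta_0)^2)^k$.

For (c), let $I_j$ be the integral over $S$ of the likelihood ratio of the first $j$ observations.
Then $I_j/I_{j-1}=\bar p(\bfX_j)/p_{\theta_0}(\bfX_j)$, where $\bar p$ is a mixture of $\{p_\theta:\theta\in S\}$ determined by the earlier observations.
Hellinger balls are convex, so $\bar p$ is within $\eta/2$ of $p_{\theta_1}$, and hence at least $\eta/2$ from $p_{\theta_0}$.
The conditional mean of $(I_j/I_{j-1})^{1/2}$ is therefore at most $1-\eta^2/4$.
Iterating from $I_0=\Pi(S)$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:poisson}}

At each ring of the clock, update the allele using the stochastic matrix $I+\bfQ/\mu$.
This generates the mutation process.
The numbers of rings on the branches are independent $\operatorname{Poi}(\mu\ell_e)$ variables, and given these numbers the law of the leaves does not depend on $\ell$.
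Both inequalities are preserved by Markov kernels, so it suffices to check them for the Poisson variables.
Now $\chi(\operatorname{Poi}(x),\operatorname{Poi}(x'))=(x-x')^2/x'$.
If $x\leq x'$, the mass function of $\operatorname{Poi}(x)$ is at most $e^{x'-x}$ times that of $\operatorname{Poi}(x')$. \qed

\subsection{Proof of Lemma \ref{lem:K}}

By irreducibility, the entries of $K_t$ are positive for $t>0$, and the rows converge exponentially fast to the positive stationary distribution $\nu_\infty$.
This gives (b), and the bounds on $K_t$ in (a) and (c) for $t\geq1$.
On $[0,1]$, each entry has the form $t^ig(t)$ with $g$ analytic and positive, which gives (a).
On the same interval, $1-K_t(\alpha,\alpha)\geq ct$ because $Q_{\alpha\alpha}<0$, while $1-K_t(\alpha,\beta)\geq K_t(\alpha,\alpha)\geq e^{-\mu}$ for $\beta\neq\alpha$.
Finally, $r\geq c\nu_\infty$ implies that $\nu_t\geq c\nu_\infty$ for all $t$. \qed

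\end{document}
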